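\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The localization length of the driven Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exponential growth rate of the localization length in the driven Harper model as the Peierls phase $\alpha$ tends to zero. The result holds when the classical transporting islands are thin. This covers an interval of electric fields below the critical one and, in sufficiently anisotropic lattices, weak fields as well. For every Diophantine ratio $\beta$ of the Bloch frequencies and every small $\alpha$, we prove that the evolution operator has a basis of exponentially localized eigenstates. To exponential accuracy, their width is the first continued-fraction denominator of $\beta$ beyond $\exp(\A/2\pi\alpha)$, where $\A$ is an explicit tunneling action. For almost every $\beta$ this proves the exponential law proposed by Kolovsky and Mantica and determines its unknown coefficient. The coefficient tends to $\pi$ at the critical field and grows like the inverse field when the field is weak.
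\end{abstract}
\maketitle

{\em 1.} An electron on a square lattice with magnetic flux $\alpha$ per cell obeys Harper's equation \cite{Harper}. If an in-plane electric field is added, a plane-wave substitution along one axis leads to the driven Harper model,
\begin{equation}\label{model}
i\dot c_l=-\frac{J_x}{2}(c_{l+1}+c_{l-1})+\big[\omega_x l-J_y\cos(2\pi\alpha l+\omega_y t)\big]c_l .
\end{equation}
Here $J_{x,y}$ are the hopping amplitudes and $\omega_{x,y}$ the Bloch frequencies. We write $\beta=\omega_x/\omega_y$, and $\widehat U$ for the evolution operator over the period $T=2\pi/\omega_y$.

Kolovsky and Mantica \cite{KM} argued that the eigenstates of $\widehat U$ are localized for irrational $\beta$. From numerical data and the tunneling picture of Ref.~\cite{Hufnagel}, they estimated both the localization length and the maximal spread of a wave packet as
\begin{equation}\label{law}
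\sigma_{\max}\sim(\omega/\alpha)\exp(C_*S/\alpha).
\end{equation}
In this formula $\omega^2=\omega_x^2+\omega_y^2$, $S$ is the relative size of the classical transporting islands, and $C_*$ is an undetermined constant; see also the review \cite{Review}. For the related accelerator modes of kicked atoms, decay rates have been estimated by the WKB method \cite{Sheinman} and compared with an area law \cite{Shrestha}.

We know of no published proof of (\ref{law}), or of localization in the semiclassical regime. KAM methods need small hopping \cite{BLS}, whereas here $J_{x,y}\sim1/\alpha$. The recent results on tilted square lattices in Ref.~\cite{Gao} concern zero flux. Sharp tunneling estimates for difference and pseudodifferential operators exist for low-lying levels of multiple wells \cite{Tunnel}. An upper bound on the localization length, however, requires a lower bound on the decay rate of every level of an island, up to the separatrix. This is not automatic, since complex instantons can suppress tunneling in difference equations \cite{Gu}.

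In this paper we prove localization, with matching upper and lower bounds on its length, when the islands are thin. The bounds also correct (\ref{law}) in two respects: $C_*$ depends on the field, and the exponent depends on the arithmetic of $\beta$.

{\em 2.} We start with the classical quantities. Put
\[
\hbar=2\pi\alpha,\qquad a=\hbar J_x,\qquad b=\hbar J_y,\qquad \mu=\omega_x,\qquad \nu=\omega_y .
\]
As in Ref.~\cite{KM}, the positive numbers $a,b,\mu,\nu$ stay fixed when $\hbar\to0$. In the frame moving with the islands, the classical Hamiltonian is
\begin{equation}\label{ham}
f(p)+g(x),\qquad f(p)=\nu p-a\cos p,\qquad g(x)=\mu x-b\cos x .
\end{equation}
Islands exist if $\nu<a$ and $\mu<b$. One of them surrounds the local minimum $x_0=-\arcsin(\mu/b)$, $p_0=-\arcsin(\nu/a)$. The others are its images under translations and under the reflection $(x,p)\mapsto(-\pi-x,-\pi-p)$, which reverses the sign of (\ref{ham}) up to a constant.

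Given $\delta\in(0,1)$ and a small $\varepsilon_0>0$, we call the islands thin if
\begin{equation}\label{thin}
\delta a\le\nu<a,\qquad \mu\le(1-\delta)b,\qquad \delta a\le b,\qquad a-\nu\le\varepsilon_0 b .
\end{equation}
For any lattice, including the isotropic one, and any direction with $\beta<b/a$, these conditions hold on an interval of fields below the critical value $\nu=a$. If $a\le\varepsilon_0b$, they allow the whole range $\delta a\le\nu<a$. The wells of $f$ have depth
\[
B=2\sqrt{a^2-\nu^2}-2\nu\arccos(\nu/a)\le\pi(a-\nu)\le\pi\varepsilon_0b ,
\]
so the weak barriers lie in the $p$ direction.

Under these barriers $x$ is complex. On the interval $\Omega=(-\pi-x_0,\pi)$ we have $g\ge g(x_0)$. For $x\in\Omega$ and $Y\ne0$, the number $g(x+iY)$ is real only on the curve $x=-\arcsin(\mu Y/b\sinh Y)$. Along this curve $g$ decreases from $g(x_0)$ to $-\infty$ as $|Y|$ grows, because $g$ has no non-real critical points. For $\xi>0$ let $Y(\xi)>0$ be the height at which $g=g(x_0)-\xi$, that is,
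\begin{equation}
\xi=g(x_0)+\mu\arcsin\frac{\mu Y}{b\sinh Y}+\coth Y\sqrt{b^2\sinh^2Y-\mu^2Y^2}.
\end{equation}
Set $Y(\xi)=0$ for $\xi\le0$. The tunneling action is
\begin{equation}\label{action}
\A=2\int_{-\infty}^{p_0}Y\big(f(p)-f(p_0)\big)\,dp .
\end{equation}

Let $q_n$ be the continued-fraction denominators of $\beta$, and let $Q(N)$ be the least of them that is $\ge N$. We call $\beta$ Diophantine if $\operatorname{dist}(m\beta,\mathbb Z)\ge cm^{-r}$ for some $c,r>0$ and all $m\ge1$.

{\bf Theorem.} {\em For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ with the following property. Assume (\ref{thin}) and let $\beta$ be Diophantine. Then for all sufficiently small $\alpha$, rational or not, $\widehat U$ has an orthonormal basis of exponentially decaying eigenstates $\psi^{(m)}$, with eigenvalues ${\rm const}\cdot e^{-2\pi i\beta m}$, $m\in\mathbb Z$. Let $\ell$ be the standard deviation of $l$ in any one of them. Let $\sigma_{\max}^2=\sup_t\sum_l l^2|c_l(t)|^2$ for the packet started at the site $l=0$. For every $\epsilon>0$ and all sufficiently small $\hbar$,}
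\begin{equation}\label{main}
e^{-\epsilon/\hbar}\,Q\big(e^{(\A-\epsilon)/\hbar}\big)\ \le\ \ell,\ \sigma_{\max}\ \le\ e^{\epsilon/\hbar}\,Q\big(e^{(\A+\epsilon)/\hbar}\big).
\end{equation}

It follows that
\begin{equation}
\liminf_{\hbar\to0}\hbar\log\ell=\A,\qquad
\limsup_{\hbar\to0}\hbar\log\ell=\A\,\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n},
\end{equation}
and likewise for $\sigma_{\max}$. The last factor equals one for almost every $\beta$, and for quadratic irrationals such as the value $(\sqrt5-1)/4$ used in Ref.~\cite{KM}. In these cases $\ell=\exp[(\A+o(1))/2\pi\alpha]$. If the factor exceeds one, no law of the form (\ref{law}) holds.

To compare with (\ref{law}), let $\mathcal S$ be the area of one island. We take for $S$ the fraction $\mathcal S/2\pi^2$ of the torus covered by the two islands. Then $C_*=\pi\A/\mathcal S$. As $(a-\nu)/b\to0$, both $2Y(\xi)$ and the width of the well of $g$ at height $\xi\le B$ are asymptotic to $2\sqrt{2\xi/g''(x_0)}$. The reflection $p\mapsto-\pi-p$ maps the well of $f$ onto its first barrier. Hence
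\[
C_*\simeq\pi\,\frac{\int_{\rm all\ barriers}\sqrt{f(p)-f(p_0)}\,dp}{\int_{\rm first\ barrier}\sqrt{f(p)-f(p_0)}\,dp},
\]
where the barriers are the components of $\{p<p_0:f(p)>f(p_0)\}$.

There is only one barrier if $B\le2\pi\nu$, in particular if $\nu\ge0.22a$. Then $C_*\to\pi$. For $\nu\ll a$ the $n$th barrier has the approximate profile $a(1-\cos p)-2\pi\nu n$. Replacing the sum over $n$ by an integral gives $C_*\simeq4a/9\nu$.

In the proof we set $\rho=\delta/10$ and decrease $\varepsilon_0$ finitely many times, always in terms of $\delta$ alone. Constants $c_\delta,C_\delta$ depend only on $\delta$. Constants $c,C$ may depend on all fixed parameters, but not on $\hbar$, which is always small. Since $x_0+\pi/2\ge\delta$, the interval $|x|\le\pi/2+2\rho$ lies in $\Omega$.

For $e\ge f(p_0)$ define $\lambda_e(p)=Y(f(p)-e)$ if $p\le p_0$, and $\lambda_e(p)=0$ otherwise. Then $\int\lambda_e\le\A/2$, and
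\begin{equation}\label{lam}
\operatorname{supp}\lambda_e\subset[p_0-2/\delta,p_0],\qquad \lambda_e\le C_\delta\sqrt{\varepsilon_0},\qquad |\lambda_e(p)-\lambda_e(p')|\le C_\delta|p-p'|^{1/2}.
\end{equation}
In particular $\A\le C_\delta\sqrt{\varepsilon_0}$. Let $\mathcal H\lambda(p)=\pi^{-1}\int_0^\infty[\lambda(p-t)-\lambda(p+t)]\,dt/t$ be the Hilbert transform. Splitting the integral at $t=\varepsilon_0$ and $t=1$ shows that any function obeying (\ref{lam}) satisfies
\begin{equation}\label{hil}
\sup|\mathcal H\lambda|\le C_\delta\sqrt{\varepsilon_0}\,\log(1/\varepsilon_0)<\rho/2 .
\end{equation}

{\em 3.} We pass to the quantum problem. Let $P=f(\hat p)+g(x)$ on the line, with $\hat p=-i\hbar\partial_x$. It is a bounded perturbation of the self-adjoint operator $\nu\hat p+\mu x$. If $Pu=Eu$, then
\begin{equation}\label{lift}
c_l(t)=e^{i(\mu\nu t^2/2-Et)/\hbar}\,u(\hbar l+\nu t)
\end{equation}
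solves (\ref{model}). Multiplying $u$ by $e^{2\pi ix/\hbar}$ raises $E$ by $2\pi\nu$. Replacing $u$ by $u(\cdot+2\pi)$ lowers $E$ by $2\pi\mu$. Define the flux
\begin{equation}\label{flux}
j(u,v)(x)=\nu\bar u(x)v(x)+\frac{a}{2i\hbar}\int_{x-\hbar}^x\big[\bar u(y)v(y+\hbar)-\bar u(y+\hbar)v(y)\big]dy ,
\end{equation}
and put $j_u=j(u,u)$. Differentiation gives
\begin{equation}\label{cont}
j(u,v)'=\frac i\hbar\big(\bar u\,Pv-\overline{Pu}\,v\big),\qquad j_u'=-\frac2\hbar\im(\bar u\,Pu).
\end{equation}
The aim of this section is to bound the mass of a solution in a cell by about $e^{\A/\hbar}$ times its flux. We write $\|u\|_{y,R}$ for the norm in $L^2(y-R,y+R)$. The first step is a positive-commutator estimate, in the spirit of Ref.~\cite{Mourre}, at points between the islands.

{\bf Lemma 1.} {\em There is $c_0>0$, depending only on $\delta$, such that for $y\in\pi/2+\pi\mathbb Z$, real $E$, $u\in H^1_{\rm loc}$ and $s=(P-E)u$,}
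\begin{equation}\label{L1}
c\|u\|_{y,\rho}^2\le j_u(y)+C\hbar^{-1}\|u\|_{y,1}\|s\|_{y,1}+Ce^{-c_0/\hbar}\|u\|_{y,1}^2 .
\end{equation}

{\em Proof.} We measure the flux with the coordinate $x-\kappa\cos\hat p$. Its classical velocity $\nu+(a-\kappa g'(x))\sin p$ is positive near $y$ for a suitable $\kappa$.

Note that $|g'(y)|\ge\delta b$. Put $d=\min(a,c_1b)$ and $\kappa=d/g'(y)$, where $c_1$ is a small absolute multiple of $\delta^3$. Then $|\kappa|\le\rho/3$ and $b\kappa^2\le c_1d/\delta^2$. Let $V=e^{i\kappa\sin\hat p/\hbar}$. Since $\|e^{\pm x/\hbar}Ve^{\mp x/\hbar}\|=e^{|\kappa|\sinh(1)/\hbar}$, the block of $V$ between two half-lines at distance $\rho$ has norm at most $e^{-\rho/2\hbar}$.

We have $VxV^*=x+\kappa\cos\hat p$ and $Ve^{ix}V^*=e^{ix/2}e^{i\kappa'\cos\hat p}e^{ix/2}$, with $\kappa'=(2\kappa/\hbar)\sin(\hbar/2)$. Expanding in Bessel functions gives $VPV^*=\nu\hat p+\sum_nt_n(x)e^{in\hat p}$, where for $n\ne0$
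\[
t_n(x)=\tfrac12(\mu\kappa-a)\delta_{|n|,1}-b\,{\cal J}_n(\kappa')\cos\big(x+n(\pi+\hbar)/2\big).
\]
Thus $2t_{\pm1}=\kappa g'(x)-a+O(b\kappa^2)+O(\hbar)$ and $\sum_{|n|\ge2}|n|e^{|n|}\sup|t_n|=O(b\kappa^2)$, with absolute constants in $O(b\kappa^2)$. For $|x-y|\le3\rho$ we also have $|\kappa g'(x)-d|\le\delta d/20$. With $k=c_1\delta/4$ it follows that
\begin{equation}\label{dom}
\sum_{n\ne0}|n|e^{k|n|}\sup_{|x-y|\le3\rho}|t_n|\le e^k\big(a-d+\delta d/4\big)+O(\hbar)\le e^{-k}\nu+O(\hbar).
\end{equation}
Indeed, the bracket is at most $\nu/4$ if $d=a$. If $d=c_1b$ and $\varepsilon_0\le c_1/4$, it is at most $\nu-c_1b/2\le(1-2k)\nu$.

Let $w(x)=\min(1,e^{-k(|x-y|-2\rho)/\hbar})$ and $F(x)=\|w\|^{-2}\int_{-\infty}^xw^2$. Since $\log w$ has Lipschitz constant $k/\hbar$,
\[
|F(x+n\hbar)-F(x)|\le\|w\|^{-2}\,\hbar|n|e^{k|n|}\,w(x)w(x+n\hbar).
\]
We use (\ref{dom}) where $|x-y|\le3\rho$, and $w\le e^{-k\rho/\hbar}$ elsewhere. The Schwarz inequality then gives, with $c_0=k\rho$,
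\begin{equation}\label{pos}
\big\langle z,\tfrac i\hbar[VPV^*,F]z\big\rangle\ge c\|wz\|^2-Ce^{-c_0/\hbar}\|z\|^2 .
\end{equation}

Take $z=V\zeta u$, where the cutoff $\zeta$ equals one for $|x-y|\le5\rho$ and vanishes for $|x-y|\ge6\rho$. Write $(P-E)\zeta u=\zeta s+s_L+s_R$, where $s_L,s_R$ are the parts of $[P,\zeta]u$ to the left and right of $y$. Their norms are $O(\hbar)\|u\|_{y,1}$. The left side of (\ref{pos}) equals $(2/\hbar)\im\langle z,FV(\zeta s+s_L+s_R)\rangle$.

By the bound on the blocks of $V$, both $FVs_L$ and $(1-F)Vs_R$ are $O(\hbar e^{-c_0/\hbar})\|u\|_{y,1}$. So the left side of (\ref{pos}) is $(2/\hbar)\im\langle\zeta u,s_R\rangle$, up to the error terms in (\ref{L1}). Integrating (\ref{cont}) for $\zeta u$ over $(y,\infty)$ shows that $j_u(y)$ has the same value, up to the same errors. Finally $\|u\|_{y,\rho}\le\|wz\|+2e^{-\rho/2\hbar}\|u\|_{y,1}$. $\square$

From now on $\varepsilon_0$ is so small that $\A<c_0/2$, and we fix $0<\epsilon<\A/20$.

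The tunneling estimates use exponential weights in momentum. Such weights destroy compact support in $x$, and the next lemma controls this effect.

{\bf Lemma 2.} {\em Let $W$ be real, with $W'\in C_c^\infty$, and let $d>\sup|\mathcal HW'|$. If $v$ vanishes for $x<x_1$, then $w=e^{W(\hat p)/\hbar}v$ satisfies $\|1_{x<x_1-d}\,w\|=O(\hbar)\|w\|$. The same holds for right half-lines, and with $x$ and $\hat p$ interchanged.}

{\em Proof.} Extend $W$ to the lower half-plane by the Poisson integral, and let $\widetilde W$ be its harmonic conjugate. The function $e^{(W+i\widetilde W)/\hbar}$ is bounded and holomorphic there. By the Paley--Wiener theorem, $w_1=e^{(W+i\widetilde W)(\hat p)/\hbar}v$ vanishes for $x<x_1$.

Now $w=e^{-i\widetilde W(\hat p)/\hbar}w_1$, and $\widetilde W'=\pm\mathcal HW'$ is bounded with all its derivatives. By Egorov's theorem \cite{Zworski}, this unitary operator transports symbols along $(x,p)\mapsto(x+\widetilde W'(p),p)$, up to $O(\hbar)$ in norm. Apply this to a smooth cutoff of the half-line $x<x_1-d$. The other cases follow by reflection and Fourier transformation. $\square$

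We shall argue by contradiction with semiclassical measures, as in Ref.~\cite{Burq}. We recall three facts \cite{Zworski}. A family $w$ bounded in $L^2$ has, along a subsequence $\hbar\to0$, a limiting measure on phase space. If a pseudodifferential operator maps $w$ to $o(1)$, this measure is supported where the principal symbol vanishes. In a region where $(P-E)w=o(\hbar)$ with $E$ real, it is invariant under the flow of (\ref{ham}).

These facts will be used in the following setting. The functions $v$ are supported in $|x|\le\pi/2+\rho$, the weight obeys $\sup|\mathcal HW'|<\rho$, and $E\to g(x_0)+e$. The family $w=e^{W(\hat p)/\hbar}v$ is bounded, and $e^{W(\hat p)/\hbar}(P-E)v\to0$. The conjugated operator $e^{W/\hbar}Pe^{-W/\hbar}$ has principal symbol $f(p)+g(x-iW'(p))$. No mass of $w$ escapes to infinity, by Lemma 2 in the $x$ direction and because $|f|\to\infty$ in the $p$ direction. The measure therefore has mass $\lim\|w\|^2$ and lives in $|x|\le\pi/2+2\rho$. By the definition of $Y$, each point of its support satisfies
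\begin{equation}\label{alt}
\text{either}\quad W'(p)=0,\ \ f(p)+g(x)=g(x_0)+e,\qquad\text{or}\quad |W'(p)|=Y(f(p)-e)>0 .
\end{equation}

{\bf Lemma 3.} {\em For small $\hbar$, all real $E$, all $n\in\mathbb Z$ and all $v\in H^1$ supported in $|x-\pi n|\le\pi/2+\rho$,}
\[
\|v\|\le e^{(\A/2+\epsilon/4)/\hbar}\|(P-E)v\| .
\]

{\em Proof.} Suppose this fails along a sequence $\hbar\to0$, with $\|v\|=1$. By the translation and reflection symmetries we may assume $n=0$ and $E\to g(x_0)+e$, with $f(p_0)\le e<f(p_0)+2\pi\nu$. Let $p_c$ be the largest root of $f=e$. Then $Y(f-e)=\lambda_e$ on $p\le p_c$. By (\ref{alt}) with $W=0$, the measure of $v$ lives in $p\le p_c$.

Choose $R$ so large that $f(p)+g(x)<g(x_0)+e$ for $p\le-R$ and $x\in\Omega$. Add a small bump to a mollification of $\lambda_e$. By (\ref{hil}) this gives $0\le\Lambda\in C_c^\infty$ with
\[
\Lambda>\lambda_e\ \text{ on }[-R,p_c],\qquad \textstyle\int\Lambda<\A/2+\epsilon/8,\qquad \sup|\mathcal H\Lambda|<\rho .
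\]
Let $W(p)=\int_p^\infty\Lambda$ and $w=e^{W(\hat p)/\hbar}v$. Then $\|w\|\ge1$ and $\|e^{W/\hbar}(P-E)v\|\le e^{-\epsilon/8\hbar}$. So $w/\|w\|$ has a limiting probability measure obeying (\ref{alt}). Since $W$ is nonincreasing, this measure also lives in $p\le p_c$. But neither alternative in (\ref{alt}) is possible there. $\square$

We combine Lemmas 1 and 3. Let $\chi$ be a smooth cutoff, equal to one for $|x|\le\pi/2$ and to zero for $|x|\ge\pi/2+\rho/2$. Then
\[
\|(P-E)\chi u\|\le\|\chi s\|+C\hbar\sum_\pm\|u\|_{\pm\pi/2,\rho}.
\]
The last terms are bounded by Lemma 1, and Lemma 3 then bounds $\|\chi u\|$. The same holds for the translates of $\chi$ by $\pi\mathbb Z$, two of which cover any interval $[y-1,y+1]$. By (\ref{cont}), the fluxes that occur differ from $j_u(y)$ by at most $2\hbar^{-1}\|u\|_{y,6}\|s\|_{y,6}$. With $K=e^{(\A+\epsilon)/\hbar}$ we obtain, for all real $y$ and $E$,
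\[
\|u\|_{y,1}^2\le K\big[j_u(y)+C\hbar^{-1}\|u\|_{y,6}\|s\|_{y,6}+C\|s\|_{y,6}^2+Ce^{-c_0/\hbar}\|u\|_{y,6}^2\big].
\]
Put $\gamma=e^{-(\A+2\epsilon)/\hbar}$. Both $K\gamma$ and $Ke^{-c_0/\hbar}$ are exponentially small, so an imaginary part of $E$ of order $\gamma$ can be absorbed. For $|\im E|<2\nu\gamma$ this gives the basic inequality
\begin{equation}\label{basic}
\|u\|_{y,1}^2\le Kj_u(y)+\hbar\|u\|_{y,6}^2+K^3\|(P-E)u\|_{y,6}^2 .
\end{equation}

{\em 4.} We now construct the stationary states of $P$ in the strip $|\im E|<2\nu\gamma$. For $u\in C_c^\infty$, integrate (\ref{basic}) against $e^{\mp2y}$. Use $\int e^{\mp2y}j_u=\pm\frac12\int e^{\mp2y}j_u'$ and (\ref{cont}). The result is
\begin{equation}\label{res}
\|e^{\mp x}u\|\le K^2\|e^{\mp x}(P-E)u\| .
\end{equation}
The two operators $e^{\mp x}Pe^{\pm x}$ are adjoint to each other and have $C_c^\infty$ as a core. Hence $P-E$ has inverses $R_\pm(E)$ on the spaces $e^{\pm x}L^2$. They are holomorphic in the strip and have norm at most $K^2$.

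For compactly supported $s$ and $\im E>0$, the function $R_+s$ coincides with the $L^2$ solution $u=(P-E)^{-1}s$. Indeed, $j_u\le0$ to the left of the support of $s$, by (\ref{cont}). Iterating (\ref{basic}) shows that $u$ decays faster than $e^{-2|x|}$ there, so $u\in e^xL^2$. In the same way $R_-$ continues the resolvent from $\im E<0$.

Let $\|u\|_*=\|e^{-|x|}u\|$, and let $\mathcal N_E$ be the space of solutions of $Pu=Eu$ with $\|u\|_*<\infty$. For $u\in\mathcal N_E$, integrate (\ref{basic}) against $e^{-2|y-y_0|}$ and bound the variation of $j_u$ by (\ref{cont}). This gives the first of the inequalities
\begin{equation}\label{mass}
\int e^{-2|x-y_0|}|u|^2dx\le CKj_u(y_0),\qquad j_u(0)\le C\|u\|_*^2 .
\end{equation}
The second follows by averaging (\ref{flux}) over a unit interval and using (\ref{cont}) again. For real $E$ the flux is constant and defines a scalar product on $\mathcal N_E$. Solutions of unit flux are then bounded in every $\|\cdot\|_{y,1}$, uniformly in $y$, and are locally bounded in $H^1$. So the unit ball of $\mathcal N_E$ is compact and its dimension is finite.

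The operator $D(E)=R_+(E)-R_-(E)$ maps $e^{-|x|}L^2$ into $\mathcal N_E$. If $\zeta$ is a smooth step from $0$ to $1$ and $u\in\mathcal N_E$, then $R_+[P,\zeta]u=\zeta u$ and $R_-[P,\zeta]u=(\zeta-1)u$. Thus $D(E)[P,\zeta]$ is a holomorphic family of projections onto $\mathcal N_E$, and $\dim\mathcal N_E$ is constant.

Let $E$ be real, $u\in\mathcal N_E$ and $s$ compactly supported. The function $R_+s$ decays on the left and $R_-s$ on the right, so (\ref{cont}) gives $j(u,Ds)=(i/\hbar)\langle u,s\rangle$. Hence $D(E)$ has the kernel
\begin{equation}\label{ker}
\frac i\hbar k_E(x,x'),\qquad k_E(x,x')=\sum_nu_n(x)\overline{u_n(x')},
\end{equation}
where the $u_n$ form a flux-orthonormal basis of $\mathcal N_E$. By Stone's formula, the spectral measure of $P$ is $k_E\,dE/2\pi\hbar$. Its integral is the identity, and $k_{E+2\pi\nu}=e^{2\pi i(x-x')/\hbar}k_E$. Summing over periods by the Poisson formula, we find
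\begin{equation}\label{compl}
\frac1{2\pi}\int_0^{2\pi\nu}k_E(x+\hbar l,x)\,dE=\delta_{l,0}.
\end{equation}
Now $\dim\mathcal N_E=\sum_nj_{u_n}$. By (\ref{flux}) and (\ref{compl}), the average of this sum over a period is one. Therefore $\dim\mathcal N_E=1$.

Write $E=\nu\theta$. Holomorphic line bundles over an annulus are trivial. So we can choose nonzero $u_\theta\in\mathcal N_{\nu\theta}$, holomorphic for $|\im\theta|<2\gamma$, with
\begin{equation}\label{per}
u_{\theta+2\pi}=e^{2\pi ix/\hbar}u_\theta .
\end{equation}
Continuing (\ref{ker}) analytically gives $j(u_{\bar\theta},u_\theta)\,D=(i/\hbar)\,u_\theta\langle u_{\bar\theta},\cdot\rangle$. The periodic holomorphic function $j(u_{\bar\theta},u_\theta)$ therefore has no zeros, and it is positive on the real axis. After dividing $u_\theta$ by its square root we have $j(u_{\bar\theta},u_\theta)=1$. Then (\ref{flux}) and (\ref{res}) give
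\begin{equation}\label{prod}
c\le\|u_\theta\|_*\|u_{\bar\theta}\|_*\le K^2 .
\end{equation}
By (\ref{compl}), the mean of $|u_\theta(x)|^2$ over real $\theta$ is $1/\nu$.

Since the solution spaces are one-dimensional,
\[
u_\theta(x+2\pi)=e^{2\pi i\theta/\hbar}Z(\theta)\,u_{\theta-2\pi\beta}(x).
\]
The function $Z$ is holomorphic, has no zeros, and is unimodular on the real axis. It is periodic by (\ref{per}). We claim that its winding number $n$ is zero. Take the logarithm of the flux at $x=0$ on both sides, and average over the line $\im\theta=\eta$:
\[
\big\langle\log[j_{u_\theta}(2\pi)/j_{u_\theta}(0)]\big\rangle=-4\pi\eta/\hbar-2n\eta .
\]
By (\ref{cont}), the derivative of the left side at $\eta=0$ is $-(2\nu/\hbar)\int_0^{2\pi}\langle|u_\theta|^2\rangle dx=-4\pi/\hbar$. Hence $n=0$.

Thus $Z=e^{i\phi}$, with $\phi$ periodic, holomorphic, and real on the real axis. Let $\phi_0$ be its mean. Since $\beta$ is Diophantine, Fourier series solve the equation $\phi_1(\theta-2\pi\beta)-\phi_1(\theta)=\phi(\theta)-\phi_0$ in the same open strip. We replace $u_\theta$ by $e^{i\phi_1(\theta)}u_\theta$. This preserves (\ref{per}), (\ref{prod}) and the normalization, and it gives
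\begin{equation}\label{bloch}
u_\theta(x+2\pi)=e^{i\phi_0+2\pi i\theta/\hbar}\,u_{\theta-2\pi\beta}(x).
\end{equation}

{\em 5.} The eigenstates of $\widehat U$ will be the Fourier coefficients of $u_\theta$, as in Aubry duality \cite{Aubry}. To bound their width we must control the periodic subharmonic function $L(\theta)=\log\|u_\theta\|_*$ off the real axis.

Let $h$ be the periodic harmonic function in $|\im\theta|\le\gamma$ with boundary values $[L(\theta)-L(\bar\theta)]/2$. It is odd under conjugation. By (\ref{prod}) and the maximum principle, $L\le h+C/\hbar$. Using this at $\bar\theta$, together with (\ref{prod}), gives $|L-h|\le C/\hbar$. Write
\[
h(t+i\eta)=h_0\eta+\sum_{m\ne0}h_m\frac{\sinh m\eta}{\sinh m\gamma}\,e^{imt}.
\]
Multiplying $u_\theta$ by an integer power of $e^{i\theta}$, which only changes $\phi_0$ in (\ref{bloch}), we arrange that $|h_0|\le1$.

By (\ref{bloch}), $|L(\theta-2\pi\beta)-L(\theta)|\le C$. Hence $|h_m|\le C/\operatorname{dist}(m\beta,\mathbb Z)\le C|m|^r$. Put $M=1/(\gamma\hbar^2)$. For $|\eta|\le\gamma/2$ the terms with $|m|>M$ contribute at most $C\gamma^{-r-1}e^{-1/4\hbar^2}$, which tends to zero. Therefore
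\[
L(t+i\eta)=L_\eta(t)+O(1/\hbar),
\]
where $L_\eta$ is a real trigonometric polynomial of degree at most $M$ and mean zero.

Let $q=Q(100M)$ and $\eta=1/q$. For $\im\theta=\eta$ the flux decreases with $x$. Moreover $\log j_{u_\theta}(0)=2L(\theta)+O(1/\hbar)$ by (\ref{mass}). The inequality $j_{u_\theta}(2\pi n)\le j_{u_\theta}(0)$ and (\ref{bloch}) thus give
\[
L_\eta(t-2\pi n\beta)\le L_\eta(t)+C/\hbar,\qquad 0\le n<q .
\]
Let $t$ be a minimum point of $L_\eta$. Since $q$ is a denominator of $\beta$, one of the points $t-2\pi n\beta$ lies within $4\pi/q$ of a maximum point. Bernstein's inequality $\sup|L_\eta'|\le M\sup|L_\eta|$ now yields
\[
(1-4\pi M/q)\,(\max L_\eta-\min L_\eta)\le C/\hbar .
\]
For $\eta=-1/q$ the same argument works with $-q<n\le0$. So $L\le C/\hbar$ on both lines. The equation $Pu_\theta=\nu\theta u_\theta$ turns this into a pointwise bound on $[0,2\pi]$, and (\ref{bloch}) extends it to all $x$:
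\begin{equation}\label{point}
|u_\theta(x)|\le e^{(C-\eta x)/\hbar},\qquad \im\theta=\eta=\pm1/q .
\end{equation}

Define
\begin{equation}\label{psi}
\psi^{(m)}_l(t)=\sqrt\nu\,e^{i\mu\nu t^2/2\hbar}\int_0^{2\pi}e^{-i\theta(m+\nu t/\hbar)}\,u_\theta(\hbar l+\nu t)\,\frac{d\theta}{2\pi}.
\end{equation}
These functions solve (\ref{model}), by (\ref{lift}). The integrand is periodic by (\ref{per}), so we may shift the contour and use (\ref{point}):
\begin{equation}\label{decay}
|\psi^{(m)}_l(t)|\le e^{C/\hbar-|l-m|/q}.
\end{equation}
By (\ref{bloch}), $\psi^{(m)}=\psi^{(m)}(0)$ satisfies $\widehat U\psi^{(m)}={\rm const}\cdot e^{-2\pi i\beta m}\psi^{(m)}$. This is the ladder expected from the magnetic translations \cite{Review}. The eigenvalues are distinct, so the $\psi^{(m)}$ are orthogonal. Parseval's identity and (\ref{compl}) give $\sum_m\psi^{(m)}_l\overline{\psi^{(m)}_{l'}}=\delta_{l,l'}$. Also
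\[
|\psi^{(m)}_{l+m}|=|\psi^{(0)}_l(m\hbar/\nu)|,
\]
so all the $\psi^{(m)}$ have the same norm. They therefore form an orthonormal basis.

The moduli $|\psi^{(0)}_l(t)|$ are $T$-periodic, and the velocity operator of (\ref{model}) has norm $a/\hbar$. By the last identity, the widths of all eigenstates agree up to $O(1/\hbar)$. We may thus take $\ell$ to be the width of $\psi^{(0)}$.

The packet started at the origin is $c(t)=\sum_m\overline{\psi_0^{(m)}}\psi^{(m)}(t)$. Since $\log q=O(1/\hbar)$, the bound (\ref{decay}) gives $|c_l(t)|\le e^{C/\hbar-|l|/2q}$. The packet is normalized, so $\sigma_{\max}\le Cq/\hbar$. On the other hand, the average of $|c_l(nT)|^2$ over $n$ is $\sum_m|\psi^{(m)}_0|^2|\psi^{(m)}_l|^2$. By Fatou's lemma, $\sigma_{\max}$ is at least the infimum of the widths of the eigenstates. Altogether,
\begin{equation}\label{upper}
\ell-C/\hbar\le\sigma_{\max}\le(C/\hbar)\,Q\big(e^{(\A+3\epsilon)/\hbar}\big).
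\end{equation}

{\em 6.} It remains to bound $\ell$ from below. We first show that the factor $K$ in (\ref{mass}) is essentially attained.

We use the Bohr--Sommerfeld rule in the following form \cite{BS}. Consider a compact family of regular closed orbits of (\ref{ham}), and let $I$ be the area enclosed at energy $E$. If $I/2\pi\hbar\in\mathbb Z+\frac12$, there is a normalized $\varphi$, concentrated on the orbit, with $(P-E)\varphi=O(\hbar^2)$. Conversely, suppose a bounded family satisfies $(P-E)w=o(\hbar)$ near the orbit, and its measure charges the orbit. Then $\operatorname{dist}(I/2\pi\hbar,\mathbb Z+\frac12)\to0$.

{\bf Lemma 4.} {\em For small $\hbar$ there is a real $\theta$ with $\|\chi u_\theta\|\ge e^{(\A/2-\epsilon)/\hbar}$.}

{\em Proof.} Suppose the contrary along a sequence $\hbar\to0$. We shall find a state that can never leave the island.

(a) {\em Choice of a level.} Take $e$ slightly above $f(p_0)$, not a critical value of $f$, with $\int\lambda_e>\A/2-\epsilon$. The set $\{f\le e\}$ consists of a half-line $p\le p_1$ and of intervals around $p_0-2\pi n$, $0\le n\le n_0$. For small $\varepsilon_0$,
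\begin{equation}\label{ends}
g(x)-g(x_0)\ge c_\delta b\ge2B\qquad\text{when }\ \big||x|-\pi/2\big|\le\rho .
\end{equation}
Consider the curve of energy $g(x_0)+e$ in the strip $|x|\le\pi/2+2\rho$. Over the $n$th interval it is a closed orbit $O_n$, contained in $|x|<\pi/2$. Over $p\le p_1$ it meets the line $x=x_0$ only once. It has no closed orbit or fixed point there, so every trajectory on this part leaves the strip.

If $I(e)$ is the area inside $O_0$, the area inside $O_n$ is $I(e+2\pi\nu n)$. For $n\ge1$ the ratio of periods $I'(e+2\pi\nu n)/I'(e)$ is analytic in $e$. It is not constant, since it diverges when $O_n$ reaches the separatrix. We choose $e$ so that all these ratios are irrational.

Take a large fixed number of consecutive Bohr--Sommerfeld levels of $O_0$ next to $e$. Along them each $I(\cdot+2\pi\nu n)/2\pi\hbar$, $n\ge1$, is an arithmetic progression with irrational step, up to $o(1)$. By equidistribution, at one of these levels all $n_0$ numbers are at distance at least $1/8(n_0+1)$ from $\mathbb Z+\frac12$. Call its energy $E_\hbar$.

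In (b) and (c) we take any $E=\nu\theta$ with $|E-E_\hbar|\le\hbar^{3/2}$, and put $v=\chi u_\theta$. By Lemma 1 and (\ref{mass}),
\begin{equation}\label{O1}
\|u_\theta\|_{\pm\pi/2,\rho}=O(1),\qquad (P-E)v=O(\hbar).
\end{equation}

(b) {\em The amplitude behind the barriers is bounded.} Mollify $(\lambda_e-c)_+$ for a small $c$, and multiply by a constant at most one. This gives the function $-W'$ for a nonincreasing weight $W$ with the following properties. The support of $W'$ lies in $\{\lambda_e>0\}$, where $|W'|<\lambda_e$. By (\ref{hil}), $\sup|\mathcal HW'|<\rho$. Near $O_0$ we have $W=\epsilon-\A/2$. Finally $W=0$ on $p\le p_2$, for some $p_2>p_1$ inside the barrier adjacent to $p_1$.

We claim that $w=e^{W(\hat p)/\hbar}v$ is bounded. Otherwise $\|w\|\to\infty$ along a subsequence. Since $W\le0$, the conjugated operator then maps $w/\|w\|$ to $o(\hbar)$. By (\ref{alt}), the limiting probability measure lives on the real energy curve, near which $W$ is locally constant. It does not charge $O_0$, by the assumed bound on $\|v\|$. It does not charge the other $O_n$, by the choice of level. It does not charge $p\le p_1$, by invariance. This contradiction proves the claim.

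Let $\Theta_1(p)$ be a smooth cutoff supported in $(p_1,p_2)$. Let $\Theta(p)$ be a smooth step from $0$ to $1$, with $\Theta_1=1$ near the support of $\Theta'$. Applying (\ref{alt}) to the bounded family $w$, we get
\begin{equation}\label{small1}
\Theta_1(\hat p)v=\Theta_1(\hat p)w\to0 .
\end{equation}

(c) {\em No flux passes through the sides.} Put $z=\Theta(\hat p)v=v-(1-\Theta(\hat p))w$. By (\ref{O1}) and (b), $z$ is bounded in $L^2(|x|\ge\pi/2-\rho)$, and $(P-E)z=O(\hbar)$. Let $\chi_1$ be a cutoff supported within $3\rho/4$ of $\pm\pi/2$ and equal to one near the support of $\chi'$. Then $\chi_1z$ is bounded and $(P-E)\chi_1z=O(\hbar)$. By (\ref{alt}) and (\ref{ends}), its measure lives where $f(p)\le e-c_\delta b$. Now $f\ge e-B$ on $p\ge p_1$, and $|f'|\le2a\le2b/\delta$. So this measure lives in $p\le p_1-c_\delta'$.

On the other hand, the Fourier transform of $z$ is supported in $p\ge p_1$. Let $W_1(x)$ be $\A/2$ times a fixed nonnegative bump, equal to one for $|x|\le\pi/2-\rho$ and to zero for $|x|\ge\pi/2-3\rho/4$. The family $e^{-W_1/\hbar}z$ is bounded and agrees with $z$ on the support of $\chi_1$. By Lemma 2, with $x$ and $\hat p$ interchanged, its measure lives in $p\ge p_1-C_\delta\A$. For small $\varepsilon_0$ the two regions are disjoint. Therefore
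\begin{equation}\label{small2}
\chi_1\Theta(\hat p)v\to0 .
\end{equation}
Since $E$ was arbitrary, (\ref{small1}) and (\ref{small2}) hold uniformly for $|E-E_\hbar|\le\hbar^{3/2}$.

(d) {\em The contradiction.} Let $\varphi$ be the Bohr--Sommerfeld state on $O_0$ at energy $E_\hbar$, projected spectrally onto this window. The projection changes it by $o(1)$. Put $\varphi_t=e^{-itP/\hbar}\varphi$. For a bounded operator $X=X1_{[-2,2]}$, the spectral representation (\ref{ker}) and Plancherel's theorem give Kato's smoothing bound \cite{Kato}
\begin{equation}\label{kato}
\int\|X\varphi_t\|^2dt\le\sup_{|\nu\theta-E_\hbar|\le\hbar^{3/2}}\|Xu_\theta\|^2 .
\end{equation}
The population $\Pi(t)=\langle\varphi_t,\chi\Theta(\hat p)\chi\varphi_t\rangle$ satisfies $\Pi(0)\to1$. It tends to zero along a sequence of times, by (\ref{kato}) with $X=\chi$. The commutators $[P,\chi]=\chi_1[P,\chi]\chi_1$ and $[P,\Theta]=\Theta_1[P,\Theta]\Theta_1$ are $O(\hbar)$. Hence
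\[
|\dot\Pi(t)|\le C\|\chi_1\varphi_t\|\,\|\chi_1\Theta\chi\varphi_t\|+C\|\Theta_1\chi\varphi_t\|^2 .
\]
By (\ref{O1})--(\ref{kato}), $\int|\dot\Pi|\,dt\to0$. This is a contradiction. $\square$

We now convert this resonance peak into a lower bound on $\ell$. The dwell time in a cell,
\[
\tau(\theta)=\int_{-3}^{-2}dy\int_y^{y+2\pi}\overline{u_{\bar\theta}}\,u_\theta\,dx ,
\]
is periodic and holomorphic. By (\ref{prod}) it is bounded by $e^{C/\hbar}$ for $|\im\theta|\le\gamma$. On the real axis it is positive, and its maximum $\tau_*$ is at least $e^{(\A-2\epsilon)/\hbar}$ by Lemma 4. The three-lines theorem gives $|\tau|\le C\tau_*$ for $|\im\theta|\le\hbar\gamma$, so $|\tau'|\le C\tau_*/\hbar\gamma$ on the real axis. There is therefore an interval $\Delta$ with
\begin{equation}\label{peak}
|\Delta|=e^{-(\A+3\epsilon)/\hbar},\qquad \int_\Delta\tau\,d\theta\ge\tfrac12e^{-5\epsilon/\hbar}.
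\end{equation}

Let $\bar l$ be the mean position in $\psi^{(0)}$. For real $\theta$ define the periodic function
\[
G(\theta)=-i\int_{-3}^{-2}j\big(u_\theta,(\partial_\theta+i\bar l)u_\theta\big)(y)\,dy .
\]
Since $(P-\nu\theta)\partial_\theta u_\theta=\nu u_\theta$, Eq.~(\ref{cont}) gives $j(u_\theta,\partial_\theta u_\theta)'=(i\nu/\hbar)|u_\theta|^2$. We integrate this over a cell and use the $\theta$ derivative of (\ref{bloch}). The result is
\begin{equation}\label{cob}
G(\theta-2\pi\beta)-G(\theta)=(\nu/\hbar)\,[\tau(\theta)-T].
\end{equation}

The size of $G$ is controlled by $\ell$. By (\ref{psi}), the coefficient of $e^{-il\theta}$ in $\sqrt\nu\,e^{-i\theta x/\hbar}u_\theta(x)$ has modulus $|\psi^{(0)}_l((x-\hbar l)/\nu)|$. Parseval's identity gives
\[
\int_{-4}^{2\pi-4}\!dx\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,\big|(\partial_\theta-ix/\hbar+i\bar l)u_\theta(x)\big|^2=\int_0^T\sum_l(l-\bar l)^2|\psi^{(0)}_l(t)|^2dt\le T(\ell+aT/\hbar)^2 .
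\]
By (\ref{flux}), (\ref{compl}) and the Schwarz inequality, it follows that
\begin{equation}\label{Gl}
\int_0^{2\pi}|G|\,d\theta\le C(\ell+1/\hbar).
\end{equation}

Let $q_{n+1}=Q(e^{(\A-3\epsilon)/\hbar})$ and $N=\lceil q_{n+1}e^{-6\epsilon/\hbar}\rceil$. The points $2\pi m\beta$ with $0\le m<N$ lie within $2\pi N/q_nq_{n+1}$ of multiples of $2\pi/q_n$. So the subset $\Sigma=\bigcup_{0\le m<N}(\Delta+2\pi m\beta)$ of the circle has measure
\[
|\Sigma|\le q_n|\Delta|+4\pi N/q_{n+1}\le Ce^{-6\epsilon/\hbar}.
\]
Sum (\ref{cob}) over $N$ steps of the rotation and integrate over $\Sigma$. Since $\tau\ge0$, each step contributes at least $\int_\Delta\tau-T|\Sigma|$. By (\ref{peak}),
\[
\frac{2\hbar}{\nu}\int_0^{2\pi}|G|\,d\theta\ge N\Big(\tfrac12e^{-5\epsilon/\hbar}-Ce^{-6\epsilon/\hbar}\Big).
\]
Together with (\ref{Gl}) and $\epsilon<\A/20$, this gives
\begin{equation}\label{lower}
\ell\ge e^{-12\epsilon/\hbar}\,Q\big(e^{(\A-3\epsilon)/\hbar}\big).
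\end{equation}
Since $\epsilon$ is arbitrarily small, (\ref{upper}) and (\ref{lower}) prove the Theorem.

{\em 7.} Conclusions. For thin islands, the localization length of the driven Harper model is fixed by two quantities. The first is the longest lifetime in an island, $\exp(\A/2\pi\alpha)$, with $\A$ given by (\ref{action}). The second is the next continued-fraction denominator of $\beta$, which measures how long the resonant delays take to average out. For typical $\beta$ the two scales have the same exponent. The area law (\ref{law}) then holds with $C_*\simeq\pi$ as long as a single barrier separates the island from the unbounded trajectories. At weaker fields the barriers add up, and the area alone no longer determines the exponent.

The proof does not give the prefactor, and we have not computed a numerical value of $\varepsilon_0$. It does not cover Liouville $\beta$. Nor does it cover large islands, such as those of the isotropic lattice in a weak field. There, tunneling paths in the $x$ and $p$ directions compete, and their interference would have to be controlled.

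\begin{thebibliography}{99}
\bibitem{Harper} P.~G. Harper, Proc. Phys. Soc. A {\bf 68}, 874 (1955); D.~R. Hofstadter, Phys. Rev. B {\bf 14}, 2239 (1976).
\bibitem{KM} A.~R. Kolovsky and G. Mantica, {\em The driven Harper model}, arXiv:1205.5078. See also A.~R. Kolovsky, I. Chesnokov and G. Mantica, arXiv:1205.0862.
\bibitem{Hufnagel} L. Hufnagel, R. Ketzmerick, M.-F. Otto and H. Schanz, Phys. Rev. Lett. {\bf 89}, 154101 (2002).
\bibitem{Review} A.~R. Kolovsky and G. Mantica, {\em Landau-Stark states and cyclotron-Bloch oscillations of a quantum particle}, arXiv:1406.0276.
\bibitem{Sheinman} M. Sheinman, S. Fishman, I. Guarneri and L. Rebuzzini, {\em Decay of quantum accelerator modes}, arXiv:quant-ph/0512072.
\bibitem{Shrestha} R.~K. Shrestha, J. Ni, W.~K. Lam, G.~S. Summy and S. Wimberger, arXiv:1305.1828. The rate $\exp(-{\rm area}/\hbar)$ used there corresponds to $C_*=\pi$.
\bibitem{BLS} J. Bellissard, R. Lima and E. Scoppola, Commun. Math. Phys. {\bf 88}, 465 (1983).
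\bibitem{Gao} M. Gao, S. Li and Y. Sun, arXiv:2607.17720.
\bibitem{Tunnel} B. Helffer and J. Sj\"ostrand, M\'em. Soc. Math. France {\bf 34} (1988); M. Klein and E. Rosenberger, arXiv:1706.06315; A. Duraffour and N. Raymond, arXiv:2407.03747.
\bibitem{Gu} J. Gu and M. Mari\~no, arXiv:2602.20576.
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981).
\bibitem{Zworski} M. Zworski, {\em Semiclassical Analysis} (American Mathematical Society, Providence, 2012), Chapters 5 and 11.
\bibitem{Burq} N. Burq, Int. Math. Res. Not. {\bf 2002}, 221 (2002).
\bibitem{Aubry} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. {\bf 3}, 133 (1980).
\bibitem{BS} B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 41}, 291 (1984); Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e {\bf 6}, 925 (2005). The local form used here follows by cutting off near the orbit and comparing with a confining operator that has the same Weyl symbol there.
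\bibitem{Kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).
\end{thebibliography}
\end{document}
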